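\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,fullpage,cite}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\bX}{\mathbf{X}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\hb}{\hat\beta}
\newcommand{\hr}{\hat r}
\newcommand{\bls}{\hat\beta_{\mathrm{LS}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ebs}{\textsc{LS-Boost}$(\eps)$}
\newcommand{\lasso}{\textsc{Lasso}}
\newcommand{\FSe}{\text{FS}_\eps}
\newcommand{\RFSe}{\text{R-FS}_{\eps,\delta}}
\newcommand{\PATHe}{\text{PATH-R-FS}_{\eps}}
\DeclareMathOperator{\sgn}{sgn}

\title{Short Proofs of the Guarantees for Boosting in Linear Regression\\
via the Length of the Residual}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Freund, Grigas and Mazumder on the
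linear convergence and shrinkage of least squares boosting, \ebs. After the
response is projected onto the span of the features, its six bounds follow from
one expanded square and one chain of inequalities, proved by a termwise
comparison of three sums. The argument holds for every dataset, has no case
distinctions, and removes a factor of four from the rate. The same approach
proves their other three theorems, on forward stagewise regression and its
regularized versions, with equal or better constants. It uses neither
subgradients, nor duality, nor the optimality conditions of the \lasso.
\end{abstract}

\section{Introduction}

Boosting builds a regression model in small steps, each of which adjusts the
feature that best explains the current residual \cite{Friedman,LARS}. Freund,
Grigas and Mazumder \cite{FGM} quantified, for an arbitrary dataset, how the
learning rate and the number of steps govern the fit and the size of the model.
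Our main subject is their linear convergence theorem
\cite[Theorem~2.1]{FGM}. We also treat its companions
\cite[Theorems~3.1, 4.1 and~5.1]{FGM}, which take only a few more lines.

Let $\bX=[\bX_1,\ldots,\bX_p]\in\mathbb{R}^{n\times p}$ have columns of unit
$\ell_2$ norm, let $\by\in\mathbb{R}^n$, and put
$L_n(\beta):=\frac1{2n}\|\by-\bX\beta\|_2^2$. The least squares problem and the
\lasso\ \cite{Tibshirani} have optimal values
\[
L_n^*:=\min_\beta L_n(\beta)\qquad\text{and}\qquad
L_{n,\delta}^*:=\min_{\|\beta\|_1\le\delta}L_n(\beta)\ .
\]

\paragraph{Four Boosting Algorithms}
The methods share a selection rule and differ in their updates.

\begin{center}
{\bf Algorithms:} \ebs, $\FSe$, $\RFSe$ and $\PATHe$
\end{center}

Given $\eps>0$, start from $\hb^0=0$ and repeat for $k=0,1,\ldots$
\begin{enumerate}
\item[\bf 1.] Put $\hr^k:=\by-\bX\hb^k$ and $c_k:=\|\bX^T\hr^k\|_\infty$.
\item[\bf 2.] Take any $j_k$ with $|\bX_{j_k}^T\hr^k|=c_k$, and put
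$s_k:=\sgn(\bX_{j_k}^T\hr^k)$.
\item[\bf 3.] Update the coefficients:
\[
\hb^{k+1}:=\begin{cases}
\hb^k+\eps c_ks_ke_{j_k} & \text{in \ebs},\\
\hb^k+\eps s_ke_{j_k} & \text{in }\FSe,\\
(1-\eps/\delta_k)\hb^k+\eps s_ke_{j_k} & \text{in }\PATHe.
\end{cases}
\]
\end{enumerate}
In the last line $\eps\le\delta_0\le\delta_1\le\cdots$ are prescribed finite
numbers, and $\RFSe$ is the case $\delta_k\equiv\delta$. The usual description
of \ebs\ by best univariate fits agrees with this one, because
$\|r-u\bX_j\|_2^2$ has minimum $\|r\|_2^2-(\bX_j^Tr)^2$, attained at
$u=\bX_j^Tr$.

\paragraph{Earlier Proofs of Linear Convergence}
The proof in \cite{FGM} rests on a proposition about general convex quadratic
programs. It computes the optimal value, derives a growth bound, and converts
that into a gradient bound by convexity. The correlation bound then uses an
auxiliary trial point, and the shrinkage bound uses a second recursion.

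For the training error alone, shorter arguments are known. Mallat and Zhang
\cite{MZ} obtained exponential decay for matching pursuit ($\eps=1$) from an
energy identity and a lower bound on the largest correlation. Rates in terms of
finer geometric constants appear in \cite{Locatello,LM}. Karimi, Nutini and
Schmidt \cite{KNS} deduce a linear rate for greedy coordinate descent in a few
lines from the Polyak--{\L}ojasiewicz inequality. They verify that inequality
for least squares through Hoffman's bound (see also \cite{KNS26}), and pass to
the distance from the solution set through a further implication, to quadratic
growth. Closest to the present paper is the account by Ma, Needell and Ramdas
\cite{MNR} of a theorem of Leventhal and Lewis \cite{LL}. For random coordinates
and $\eps=1$, they apply Pythagoras' theorem to the fitted values, treating
consistent, inconsistent and underdetermined systems in turn.

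\paragraph{Contributions}
\begin{enumerate}
\item We prove the whole of \cite[Theorem~2.1]{FGM} from the spectral theorem
and the Cauchy--Schwarz inequality. A preliminary projection makes the training
error and the prediction error the same quantity. One termwise comparison then
replaces the separate growth and gradient bounds, whatever the rank of $\bX$.
\item We prove the three stagewise theorems by noting that the squared residual
cannot drop by more than its initial value. For the \lasso, we bound the
\emph{sum} of the training and prediction errors. This sum is a single inner
product, so no argument is needed to convert one error into the other.
\end{enumerate}
The two-step core of the rate estimate, an energy identity followed by a lower
bound on the correlation, is classical \cite{MZ,LL}. We do not claim to have
invented or shortened that core, and for $\eps=1$ the improved rate is already
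implicit in \cite{LL,KNS}. The simplification lies in the work needed to justify
the lower bound and to reach the remaining conclusions.

\paragraph{Organization of the Paper}
Sections~\ref{s:ls}, \ref{s:fs} and~\ref{s:lasso} state and discuss the
guarantees for \ebs, for $\FSe$ and for the regularized methods. Complete proofs
are in Appendix~\ref{app}. The main theorem requires only
Appendices~\ref{a:chain} and~\ref{a:main}.

\subsection*{Notation}
We write $e_j$ for the $j$-th coordinate vector and $\|\beta\|_0$ for the number
of nonzero entries of $\beta$, and we set $\sgn(0)=0$ and $0^0=1$. For every
least squares solution $\bls$, the fit $\bX\bls$ is the orthogonal projection of
$\by$ onto the column space of $\bX$. Throughout,
\[
A:=\|\bX\bls\|_2\ ,\qquad
\lambda:=\text{the smallest positive eigenvalue of }\bX^T\bX\ .
\]
Since $\bX^T\bX$ has trace $p$, we have $0<\lambda\le p$.

\section{\ebs: Computational Guarantees and Consequences}\label{s:ls}

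\paragraph{Roadmap}
We state the main theorem, describe its proof, and record one further
consequence for the size of the coefficients.

\subsection{The Guarantees and the Idea of the Proof}

\begin{theorem}\label{t:ls}
{\bf (Linear Convergence of \ebs)}
Let $\eps\in(0,2)$, and let $\gamma$ satisfy
\[
\gamma_*:=1-\frac{\eps(2-\eps)\lambda}{p}\ \le\ \gamma\ <\ 1\ .
\]
Then for every $k\ge0$ the iterates of \ebs\ satisfy:
\begin{itemize}
\item[(i)] (training error): $L_n(\hb^k)-L_n^*\le\frac1{2n}A^2\gamma^k$;
\item[(ii)] (regression coefficients):
$\|\hb^k-\bls^k\|_2\le A\gamma^{k/2}/\sqrt\lambda$ for some least squares
solution $\bls^k$;
\item[(iii)] (predictions): $\|\bX\hb^k-\bX\bls\|_2\le A\gamma^{k/2}$ for every
least squares solution $\bls$;
\item[(iv)] (correlations):
$\|\nabla L_n(\hb^k)\|_\infty=\frac1n\|\bX^T\hr^k\|_\infty
\le\frac1nA\gamma^{k/2}$;
\item[(v)] ($\ell_1$-shrinkage):
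\[
\|\hb^k\|_1\le\min\left\{
\sqrt{\frac{k\eps}{2-\eps}}\sqrt{A^2-\|\bX\bls-\bX\hb^k\|_2^2}\ ,\ \
\eps A\,\frac{1-\gamma^{k/2}}{1-\sqrt\gamma}\right\};
\]
\item[(vi)] (sparsity): $\|\hb^k\|_0\le k$.
\end{itemize}
\end{theorem}

Theorem~2.1 of \cite{FGM} is the case $\eps\le1$ and
$\gamma=1-\eps(2-\eps)\lambda/(4p)$. The value $\gamma_*$ is nonnegative, and
it cannot be lowered in general. Indeed, if the columns are orthonormal and
$\by=\sum_j\bX_j$, then $\lambda=c_0=1$ and $A^2=p$, and {\em (i)} is an
equality for $k=1$ and $\gamma=\gamma_*$.

\paragraph{Intuition for Theorem~\ref{t:ls}}
The algorithm never sees the part of $\by$ orthogonal to the features, so we may
discard it. The coefficient error, the residual and the vector of correlations
are then $v$, $\bX v$ and $\bX^T\bX v$, where $v$ is orthogonal to the null
space of $\bX$. Each is at least $\sqrt\lambda$ times as long as the one before.
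Hence a long residual forces a large correlation, and so a productive step,
while a short residual forces a small coefficient error.

\subsection{A Uniform Shrinkage Bound}

The same ingredients give the following supplement, by the finite-length
argument associated with {\L}ojasiewicz \cite{Loj}; compare Polyak \cite{Polyak}
for gradient descent. It is not used elsewhere in the paper.

\begin{proposition}\label{p:length}
{\bf (Length of the Coefficient Path)}
For $\eps\in(0,2)$ and $\ell\ge k\ge0$, the iterates of \ebs\ satisfy
\[
\|\hb^\ell-\hb^k\|_1\le
\frac{2}{2-\eps}\sqrt{\frac p\lambda}\ \|\bX\hb^k-\bX\bls\|_2\ .
\]
In particular, they converge to a single least squares solution.
\end{proposition}

Taking $k=0$ bounds every $\|\hb^\ell\|_1$ by $2A\sqrt{p/\lambda}/(2-\eps)$.
With the $\gamma$ of \cite{FGM}, the uniform bound supplied by {\em (v)} is
$\eps A/(1-\sqrt\gamma)\ge4A(p/\lambda)/(2-\eps)$. The dependence on
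$p/\lambda$ is thus reduced to its square root.

\section{Forward Stagewise Regression via a Step of Small Progress}\label{s:fs}

\paragraph{Roadmap}
We next treat $\FSe$, for which the residual need not shrink at every step. The
guarantees concern one suitably chosen iterate.

\begin{theorem}\label{t:fs}
{\bf (Guarantees for $\FSe$)}
Let $\eps>0$ and $k\ge0$, and put $B:=\frac{A^2}{\eps(k+1)}+\eps$. For some
$i\in\{0,\ldots,k\}$, the $i$-th iterate of $\FSe$ satisfies:
\begin{itemize}
\item[(i)] (training error): $L_n(\hb^i)-L_n^*\le pB^2/(8n\lambda)$;
\item[(ii)] (regression coefficients):
$\|\hb^i-\bls^i\|_2\le\sqrt p\,B/(2\lambda)$ for some least squares solution
$\bls^i$;
\item[(iii)] (predictions): $\|\bX\hb^i-\bX\bls\|_2\le\sqrt{p/\lambda}\,B/2$ for
every least squares solution $\bls$;
\item[(iv)] (correlations): $\|\bX^T\hr^i\|_\infty\le B/2$;
\item[(v)] ($\ell_1$-shrinkage): $\|\hb^i\|_1\le k\eps$;
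\item[(vi)] (sparsity): $\|\hb^i\|_0\le k$.
\end{itemize}
\end{theorem}

\paragraph{Interpreting the Guarantees}
This is \cite[Theorem~3.1]{FGM}, improved by a factor of four in {\em (i)} and
of two in {\em (ii)} and {\em (iii)}. The index $i$ marks the step at which the
squared residual drops least. The computation behind {\em (iv)} is the one
inside the standard subgradient bound used in \cite{FGM}. Applied directly to
the residual, it takes one line (Appendix~\ref{a:fs}).

\section{Regularized Boosting and the \lasso\ without Duality}\label{s:lasso}

\paragraph{Roadmap}
We treat $\RFSe$ and $\PATHe$ together. Given a \lasso\ solution $\hb^*_\delta$
for the parameter $\delta$, define the combined error
\[
E_\delta(\beta):=2n\bigl(L_n(\beta)-L_{n,\delta}^*\bigr)
+\|\bX\beta-\bX\hb^*_\delta\|_2^2\ .
\]
Both terms are nonnegative when $\|\beta\|_1\le\delta$, so a bound on
$E_\delta(\beta)$ bounds each of them. The theorems below hold for every choice
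of the \lasso\ solutions.

\begin{theorem}\label{t:rfs}
{\bf (Guarantees for $\RFSe$)}
Let $0<\eps\le\delta<\infty$. Every iterate of $\RFSe$ has $\ell_1$ norm at most
$\delta$. For each $k\ge0$ there is an $i\in\{0,\ldots,k\}$, independent of
$\hb^*_\delta$, with:
\begin{itemize}
\item[(i)] (training error and predictions):
$E_\delta(\hb^i)\le\frac{\delta A^2}{\eps(k+1)}+4\delta\eps$;
\item[(ii)] ($\ell_1$-shrinkage):
$\|\hb^i\|_1\le\delta\left[1-(1-\eps/\delta)^k\right]$;
\item[(iii)] (sparsity): $\|\hb^i\|_0\le k$.
\end{itemize}
\end{theorem}

\begin{theorem}\label{t:path}
{\bf (Guarantees for $\PATHe$)}
Let $0<\eps\le\delta_0\le\cdots\le\delta_k\le\bar\delta<\infty$. The iterates of
$\PATHe$ satisfy:
\begin{itemize}
\item[(i)] (average training error and predictions):
\[
\frac1{k+1}\sum_{i=0}^kE_{\delta_i}(\hb^i)\le
\frac{\bar\delta A^2}{\eps(k+1)}+4\bar\delta\eps\ ;
\]
\item[(ii)] ($\ell_1$-shrinkage): $\|\hb^i\|_1\le\delta_i$ for $0\le i\le k$;
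\item[(iii)] (sparsity): $\|\hb^i\|_0\le i$ for $0\le i\le k$.
\end{itemize}
\end{theorem}

\paragraph{Interpreting the Guarantees}
Keeping one term of $E_\delta$ at a time in Theorem~\ref{t:rfs} gives exactly
the training and prediction bounds of \cite[Theorem~4.1]{FGM}. Keeping the first
term in Theorem~\ref{t:path} gives \cite[Theorem~5.1]{FGM}. The second term adds
a bound on the predictions along the path.

The proofs in \cite{FGM} construct a dual of the \lasso\ and invoke strong
duality and the optimality conditions. That paper also notes that $\RFSe$ is a
Frank--Wolfe method \cite{FW}. The Frank--Wolfe analysis \cite{FG} bounds the
training error, even at the last iterate, after which the prediction bound is
obtained from the optimality conditions. We borrow from this literature the
comparison of the greedy direction with a feasible competitor; see also
\cite{Jones,BCDD}. The usual appeal to convexity at that point discards a
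square, which is precisely the prediction error. We keep it
(Appendix~\ref{a:lasso}).

\appendix

\section{Technical Details}\label{app}

\subsection{Details for Section~\ref{s:ls}}

\subsubsection{Properties of the Residual}\label{a:chain}

Replacing $\by$ by its projection $\bX\bls$ leaves $\bX^T(\by-\bX\beta)$
unchanged and changes $L_n$ by a constant. It therefore preserves the iterates
$\hb^k$, the least squares and \lasso\ solutions, and both sides of every bound
stated above. {\em From now on we assume that $\by=\bX\bls$.} For any $\beta$,
the residual $r=\by-\bX\beta$ then satisfies
\begin{equation}\label{e:same}
\|r\|_2^2=\|\bX\beta-\bX\bls\|_2^2=2n\bigl(L_n(\beta)-L_n^*\bigr)\ ,
\end{equation}
and $\|\hr^0\|_2=A$.

\begin{proposition}\label{p:chain}
For every $\beta$, with residual $r$, there is a least squares solution
$\beta+v$ such that
\begin{equation}\label{e:chain}
\lambda\|v\|_2\ \le\ \sqrt\lambda\,\|r\|_2\ \le\
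\sqrt p\,\|\bX^Tr\|_\infty\ \le\ \sqrt p\,\|r\|_2\ .
\end{equation}
\end{proposition}

\begin{proof}
As $r$ lies in the column space, $r=\bX v$ for some $v$ orthogonal to
$\ker\bX=\ker\bX^T\bX$, and $\beta+v$ has residual zero. Write
$v=\sum_mt_mw_m$, where the $w_m$ are orthonormal eigenvectors of $\bX^T\bX$
with eigenvalues $\lambda_m\ge\lambda$. Term by term,
\[
\underbrace{\textstyle\sum_m\lambda^2t_m^2}_{\lambda^2\|v\|_2^2}\ \le\
\underbrace{\textstyle\sum_m\lambda\lambda_mt_m^2}_{\lambda\|r\|_2^2}\ \le\
\underbrace{\textstyle\sum_m\lambda_m^2t_m^2}_{\|\bX^Tr\|_2^2}\ .
\]
Finally, $\|\bX^Tr\|_2\le\sqrt p\,\|\bX^Tr\|_\infty$, and
$|\bX_j^Tr|\le\|r\|_2$ for each $j$.
\end{proof}

\subsubsection{Proof of Theorem~\ref{t:ls}}\label{a:main}

Square $\hr^{k+1}=\hr^k-\eps c_ks_k\bX_{j_k}$ and use the middle inequality of
\eqref{e:chain}:
\begin{equation}\label{e:step}
\|\hr^{k+1}\|_2^2=\|\hr^k\|_2^2-\eps(2-\eps)c_k^2\ \le\ \gamma\|\hr^k\|_2^2\ .
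\end{equation}
Hence $\|\hr^k\|_2\le A\gamma^{k/2}$. By \eqref{e:same} this is both {\em (i)}
and {\em (iii)}, and the two outer inequalities of \eqref{e:chain} turn it into
{\em (ii)} and {\em (iv)}.

Since $\hb^k=\eps\sum_{i<k}c_is_ie_{j_i}$, we have {\em (vi)}. The same formula,
with the Cauchy--Schwarz inequality and {\em (iv)}, gives
\[
\|\hb^k\|_1\ \le\ \eps\sum_{i<k}c_i\ \le\
\eps\min\Bigl\{\Bigl(k\sum_{i<k}c_i^2\Bigr)^{1/2},\
A\sum_{i<k}\gamma^{i/2}\Bigr\}\ .
\]
This is {\em (v)}, because the equality in \eqref{e:step} telescopes to
$\eps(2-\eps)\sum_{i<k}c_i^2=A^2-\|\hr^k\|_2^2$. \qed

\subsubsection{Proof of Proposition~\ref{p:length}}

Put $a_i:=\|\hr^i\|_2$. By \eqref{e:chain} and \eqref{e:step},
\[
\eps(2-\eps)\sqrt{\lambda/p}\ a_ic_i\ \le\ \eps(2-\eps)c_i^2
\ =\ a_i^2-a_{i+1}^2\ \le\ 2a_i(a_i-a_{i+1})\ .
\]
Thus
$\|\hb^{i+1}-\hb^i\|_1=\eps c_i\le\frac2{2-\eps}\sqrt{p/\lambda}\,(a_i-a_{i+1})$,
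where both sides vanish if $a_i=0$. Summing over $k\le i<\ell$ gives the bound.
As $a_k\to0$, the iterates form a Cauchy sequence whose limit has residual
zero. \qed

\subsection{Details for Section~\ref{s:fs}}\label{a:fs}

For any of the algorithms, let $\Delta_i:=\|\hr^i\|_2^2-\|\hr^{i+1}\|_2^2$ be
the progress made at step $i$, which may be negative. These numbers telescope,
so
\begin{equation}\label{e:budget}
\min_{0\le i\le k}\Delta_i\ \le\ \frac1{k+1}\sum_{i=0}^k\Delta_i
\ \le\ \frac{A^2}{k+1}\ .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:fs}]
Let $i$ attain the minimum in \eqref{e:budget}. Squaring
$\hr^{i+1}=\hr^i-\eps s_i\bX_{j_i}$ gives
$2\eps c_i-\eps^2\le\Delta_i\le A^2/(k+1)$, that is, $c_i\le B/2$. This is
{\em (iv)}. Now \eqref{e:chain} gives $\|\hr^i\|_2\le\sqrt{p/\lambda}\,B/2$,
which is {\em (i)} and {\em (iii)} by \eqref{e:same}, and it also gives
{\em (ii)}. Parts {\em (v)} and {\em (vi)} follow from
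$\hb^i=\eps\sum_{m<i}s_me_{j_m}$.
\end{proof}

\subsection{Details for Section~\ref{s:lasso}}\label{a:lasso}

\begin{proof}[Proof of Theorems~\ref{t:rfs} and~\ref{t:path}]
A step adds at most one index to the support, which gives {\em (iii)} of both
theorems. The triangle inequality applied to the update gives
\[
\delta_i-\|\hb^{i+1}\|_1\ \ge\
(1-\eps/\delta_i)\bigl(\delta_i-\|\hb^i\|_1\bigr)\ .
\]
Since the $\delta_i$ are nondecreasing, induction yields
$\|\hb^i\|_1\le\delta_i$. When $\delta_i\equiv\delta$ it yields
$\delta-\|\hb^i\|_1\ge\delta(1-\eps/\delta)^i\ge\delta(1-\eps/\delta)^k$ for
$i\le k$. This proves feasibility and {\em (ii)} of both theorems.

For {\em (i)}, write $\hr^{i+1}=\hr^i-\eps g$ with
$g:=s_i\bX_{j_i}-\bX\hb^i/\delta_i$. Then
$\|g\|_2\le1+\|\hb^i\|_1/\delta_i\le2$, so
$\Delta_i\ge2\eps\,g^T\hr^i-4\eps^2$. Let $\beta^*$ be any \lasso\ solution for
$\delta_i$, and let $r^*$ be its residual. Since
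$(\hr^i)^T\bX\beta^*\le c_i\|\beta^*\|_1\le c_i\delta_i$, we obtain
\begin{align*}
E_{\delta_i}(\hb^i)
&=\|\hr^i\|_2^2-\|r^*\|_2^2+\|\hr^i-r^*\|_2^2
\ =\ 2(\hr^i)^T\bX(\beta^*-\hb^i)\\
&\le2\bigl(c_i\delta_i-(\hr^i)^T\bX\hb^i\bigr)
\ =\ 2\delta_i\,g^T\hr^i
\ \le\ \delta_i\left(\Delta_i/\eps+4\eps\right).
\end{align*}
For Theorem~\ref{t:rfs}, take the index $i$ that attains the minimum in
\eqref{e:budget}. For Theorem~\ref{t:path}, note that $E_{\delta_i}(\hb^i)\ge0$,
so the last bracket is nonnegative and the factor $\delta_i$ before it may be
increased to $\bar\delta$. Now average over $i=0,\ldots,k$ and apply
\eqref{e:budget}.
\end{proof}

\end{document}
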